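\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.05in]{geometry}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[$L^p$ growth rates on the disk from an energy identity]{$L^p$ growth rates of Laplace eigenfunctions on the unit disk from an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheng's sharp upper and lower bounds for the $L^p$ norms, $1\le p\le\infty$, of Dirichlet and Neumann eigenfunctions on the unit disk, and of his formula for their growth exponents. The estimates are derived directly from Bessel's differential equation, with no oscillatory integrals and no asymptotic expansions.
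\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\D$ for the open unit disk in $\R^2$. By a normalized eigenfunction we mean a solution of
\[
-\Delta u=\lambda u,\qquad \lambda>0,\qquad \norm{u}_{L^2(\D)}=1,
\]
with $u=0$ on $\partial\D$ (Dirichlet) or $\partial_\nu u=0$ on $\partial\D$ (Neumann). The purpose of this paper is to give a simple proof of the following theorem of Cheng \cite[Theorem 1.1]{Cheng}.

\begin{theorem}\label{thm:uniform}
For $1\le p\le\infty$ put
\[
a_p=
\begin{cases}
\frac16-\frac1{3p},&1\le p\le2,\\[3pt]
0,&2\le p\le4,\\[3pt]
\frac1{12}-\frac1{3p},&4\le p\le\infty,
\end{cases}
\qquad
b_p=
\begin{cases}
0,&1\le p\le2,\\[3pt]
\frac16-\frac1{3p},&2\le p\le8,\\[3pt]
\frac14-\frac1p,&8\le p\le\infty.
\end{cases}
\]
Every normalized eigenfunction satisfies
\[
c_p\lambda^{a_p}\le\norm{u}_{L^p(\D)}\le C_p\lambda^{b_p},
\]
where $c_p,C_p>0$ depend only on $p$. For each of the two boundary conditions, $a_p$ cannot be increased and $b_p$ cannot be decreased.
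\end{theorem}

\begin{remark*}
The proof in \cite{Cheng} develops uniform stationary and non-stationary phase estimates for the Bessel function $J_n$. It combines them with Landau's inequality, Cauchy's formula for $J_n(n)$, Airy-type and large-argument asymptotics, and known bounds for Bessel zeros. Four ranges of indices are treated separately, first for $p=\infty$ and then for finite $p$. We use none of these tools, and one argument covers all ranges. Apart from separation of variables, we quote only the description of the eigenspaces recalled next, which is also the starting point of \cite{Cheng}.
\end{remark*}

\subsection{Asymptotics in terms of the two indices}

For integers $n\ge0$ and $m\ge1$, let $j_{n,m}$ and $\rho_{n,m}$ be the $m$-th positive zeros of $J_n$ and $J_n'$. The positive eigenvalues are $\lambda=j_{n,m}^2$ in the Dirichlet case and $\lambda=\rho_{n,m}^2$ in the Neumann case. If $n\ne l$ are nonnegative integers, then $J_n$ and $J_l$ have no common positive zero (Siegel, see \cite[\S15.28]{Watson}), and neither do $J_n'$ and $J_l'$ (Ashu, see \cite[Section 2]{HPS}). Hence every normalized eigenfunction has well-defined \emph{indices} $(n,m)$, and
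\begin{equation}\label{eq:separated}
u(r,\theta)=J_n(\sqrt\lambda\,r)\,(a\cos n\theta+b\sin n\theta),\qquad a,b\in\mathbb C.
\end{equation}

\begin{definition*}
A sequence of normalized eigenfunctions has \emph{type} $\gamma\in[0,\infty]$ if $\lambda\to\infty$ and $\log m/\log n\to\gamma$ along it. The quotient is read as $\infty$ when $n\in\{0,1\}$.
\end{definition*}

Every type occurs for each boundary condition: take $m=\lceil n^\gamma\rceil$ and $n\to\infty$ if $\gamma<\infty$, and take $n=0$ and $m\to\infty$ if $\gamma=\infty$. Set
\[
\alpha_p:=\frac16-\frac1{3p},\qquad \beta_p:=\max\Big\{0,\frac14-\frac1p\Big\}.
\]
Then $\alpha_p$ has the sign of $p-2$. For $p\ge4$ we have $\alpha_p=\beta_p/3+1/12$, and $\beta_p-\alpha_p$ has the sign of $p-8$. Therefore
\begin{equation}\label{eq:minmax}
a_p=\min\{\alpha_p,\beta_p/3,\beta_p\},\qquad b_p=\max\{\alpha_p,\beta_p/3,\beta_p\}.
\end{equation}
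Our argument also proves Cheng's second result \cite[Theorem 1.2]{Cheng}, which in this notation reads as follows.

\begin{theorem}\label{thm:profile}
Let $1\le p\le\infty$. Along every sequence of type $\gamma$,
\[
\frac{\log\norm{u}_{L^p(\D)}}{\log\lambda}\longrightarrow\Phi_p(\gamma):=
\begin{cases}
(1-\gamma)\alpha_p+\dfrac{\gamma}{3}\beta_p,&0\le\gamma\le1,\\[8pt]
\Big(1-\dfrac2{3\gamma}\Big)\beta_p,&1\le\gamma\le\infty.
\end{cases}
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{Cheng}}]
For each boundary condition, the accumulation points of $\log\norm{u}_{L^p(\D)}/\log\lambda$ as $\lambda\to\infty$ form the interval $[a_p,b_p]$.
\end{corollary}

\begin{proof}
They lie in this interval by Theorem \ref{thm:uniform}, and they include all values of $\Phi_p$ by Theorem \ref{thm:profile}. The continuous function $\Phi_p$ equals $\alpha_p$, $\beta_p/3$, $\beta_p$ at $\gamma=0,1,\infty$, so its range contains $[a_p,b_p]$ by \eqref{eq:minmax}.
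\end{proof}

\subsection{Related work}

For $p\ge2$ the upper bounds in Theorem \ref{thm:uniform} hold on every compact surface with smooth boundary, by Smith and Sogge \cite{SmithSogge}. We do not use their theorem. Lavoie and Poliquin \cite{LP} obtained polynomial lower bounds on the disk for $p=\infty$ and conjectured that case of Theorem \ref{thm:profile}. The closest work is of course \cite{Cheng}. The two-sided estimate of Proposition \ref{prop:norms} below is obtained there too, range by range, so our contribution is the proof and not the statement.

Uniform $L^p$ estimates for Bessel functions are usually deduced from pointwise information near the turning point, as in Barcel\'o and C\'ordoba \cite{BC} and Stempak \cite{Stempak}. In work on spectral projectors, Chabert and Colin de Verdi\`ere \cite{CCdV} estimate the $L^2$ norms of the Dirichlet modes of the disk. Chabert \cite{Chabert} explains how concentration on a caustic produces the exponent $\beta_p/3$ for $p>4$ and a logarithm for $p=4$.

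The devices used below are classical. The energy identity \eqref{eq:energy} is Lommel's integral \cite[\S5.11]{Watson}. The quadratic identities in \eqref{eq:three} are of the kind that Schafheitlin used to bound first zeros \cite[\S\S5.14, 15.3]{Watson}. Zeros are counted with a modified Pr\"ufer angle \cite{Prufer}. The function $F$ in the proof of Proposition \ref{prop:main} is the adiabatic invariant of an oscillator, namely energy divided by frequency \cite[\S49]{LL}, and correcting it by a cross term is the usual first step of averaging. Krasikov \cite{Krasikov}, following Szeg\H o, uses a related Sonin function to bound $|x^2-n^2+\frac14|^{1/4}|J_n(x)|$ from above, and evaluates it at infinity by the large-argument asymptotics.

The observation that makes these devices sufficient is Lemma \ref{lem:first}(iii). It shows, by the Cauchy--Schwarz inequality, that the adiabatic regime has already begun at the first maximum of $J_n$. We can therefore normalize $J_n$ at that point. Its actual size is never needed, and no transition region is left to analyze.

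\subsection*{Notation and conventions}

We write $P\lesssim Q$ if $P\le CQ$ with a constant $C$ depending at most on $p$, and $P\asymp Q$ if $P\lesssim Q\lesssim P$. These relations hold for all indices, not only for large ones. We put $1/\infty=0$ and
\[
\bar n:=\max\{n,1\},\qquad K:=\max\{m,n\}.
\]
Except in $J_n'$, a prime denotes differentiation in the variable $s$ introduced below.

\section{Properties of Bessel's equation}

\subsection{Basic identities}

Fix $n\ge0$. For $x\ge0$ we use the variable $s=x^2-n^2\in[-n^2,\infty)$, which measures area, and we set
\[
y(s):=\kappa J_n(x),\qquad z(s):=\kappa xJ_n'(x),\qquad E:=z^2+sy^2 .
\]
The constant $\kappa=\kappa_n>0$ will be chosen in Lemma \ref{lem:first}. Since $x\frac{d}{dx}=2x^2\frac d{ds}$, Bessel's equation becomes
\begin{equation}\label{eq:system}
2x^2y'=z,\qquad 2x^2z'=-sy .
\end{equation}
It follows that $E'=y^2$. As $E$ vanishes at $x=0$,
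\begin{equation}\label{eq:energy}
E(s)=\int_{-n^2}^s y(t)^2\,dt>0\qquad(s>-n^2).
\end{equation}

For $s>0$ define a continuous angle $\varphi$ and a function $h$ by
\[
\sqrt s\,y=\sqrt E\sin\varphi,\qquad z=\sqrt E\cos\varphi,\qquad h(s):=\frac{s^{3/2}}{x^2}=\frac{s^{3/2}}{s+n^2}.
\]
We have $E\varphi'=z(\sqrt s\,y)'-\sqrt s\,yz'$ and $h'=(\frac32-\frac s{x^2})\frac hs$. By \eqref{eq:system} and $0<s\le x^2$, these give
\begin{equation}\label{eq:angle}
\varphi'=\frac{h+\sin\varphi\cos\varphi}{2s},\qquad \frac h{2s}\le h'\le\frac{3h}{2s}.
\end{equation}

\subsection{Estimates up to the first maximum}

\begin{lemma}\label{lem:first}
One can choose $\kappa>0$ and $\sigma=\sigma_n>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $y>0$ on $(-n^2,\sigma]$ and $\max_{[-n^2,\sigma]}y=1$. Also $z\ne0$ on $(-n^2,\sigma)$, and $z(\sigma)\le0$.
\item $\displaystyle \frac\sigma2\le E(\sigma)\le\int_{-n^2}^\sigma y\,ds\le2\sigma$.
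\item $1\le h(\sigma)\le3\pi/2$, and $\sigma\asymp\bar n^{4/3}$.
\end{enumerate}
\end{lemma}

In view of (i), we always take the branch of $\varphi$ that lies in $(0,\pi)$ on $(0,\sigma]$. Then $\pi/2\le\varphi(\sigma)<\pi$.

\begin{proof}
For $n=0$ take $\kappa=\sigma=1$, so that $h(\sigma)=1$. The alternating series $y=1-s/4+s^2/64-\cdots$ shows that $3/4\le y\le1$ and $y'<0$ on $[0,1]$, and all assertions follow.

For $n\ge1$ take $\sigma=\rho_{n,1}^2-n^2$ and choose $\kappa$ so that $y(\sigma)=1$. On $[-n^2,\sigma]$ the function $y$ increases from $0$ to $1$, while $z$ is positive in the interior and vanishes at both ends. This gives (i). Moreover $E(\sigma)=\sigma$, so $\sigma>0$ by \eqref{eq:energy}. From \eqref{eq:system} we compute
\begin{equation}\label{eq:three}
(2x^2z)'=2z-sy,\qquad (n^2y^2-z^2)'=yz,\qquad (sE+4x^2yz)'=3z^2+4yz .
\end{equation}
With all integrals taken over $[-n^2,\sigma]$, \eqref{eq:energy} and \eqref{eq:three} yield
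\[
\int sy\,ds=2\int z\,ds\ge0,\qquad \int y^2\,ds=\sigma,\qquad \int yz\,ds=n^2,\qquad \int z^2\,ds=\frac{\sigma^2-4n^2}3 .
\]
Since $0\le y\le1$, the first two relations prove (ii):
\[
\sigma=\int y^2\,ds\le\int y\,ds\le\int\Big(1+\frac s\sigma\Big)y\,ds\le\int_{-\sigma}^{\sigma}\Big(1+\frac s\sigma\Big)ds=2\sigma .
\]
The last three relations and the Cauchy--Schwarz inequality give $3n^4+4n^2\sigma\le\sigma^3$. In particular $\sigma\ge2n\ge2$, and hence
\[
(n^2+\sigma)^2=(n^4+2n^2\sigma)+\sigma^2\le\tfrac12\sigma^3+\tfrac12\sigma^3 .
\]
This says that $h(\sigma)\ge1$. On $(0,\sigma)$ we have $0<\varphi<\pi/2$, so $h'\le3\varphi'$ by \eqref{eq:angle}. As $h(0+)=0$, we get $h(\sigma)\le3\pi/2$. Thus $\sigma^{3/2}\asymp n^2+\sigma$, which implies $\sigma\asymp n^{4/3}$.
\end{proof}

\subsection{Uniform estimates in the oscillatory range}

The next proposition controls both the amplitude and the phase for $s\ge\sigma$.

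\begin{proposition}\label{prop:main}
For all $n\ge0$ and $s\ge\sigma$,
\[
E(s)\asymp\sqrt{\sigma s},\qquad \varphi(s)\asymp h(s),\qquad \varphi'(s)>0 .
\]
\end{proposition}

\begin{proof}
Since $h$ is increasing, $h\ge1$ on $[\sigma,\infty)$. Put
\[
F:=\frac E{\sqrt s},\qquad G:=F+\frac{yz}h .
\]
The inequality $2\sqrt s\,|yz|\le E$ gives $|yz|\le F/2$, so $F/2\le G\le3F/2$. By $E'=y^2$ and \eqref{eq:system},
\[
F'=\frac{sy^2-z^2}{2s^{3/2}}=-\frac{(yz)'}h,\qquad\text{and therefore}\qquad |G'|=|yz|\,\frac{h'}{h^2}\le G\,\frac{h'}{h^2}.
\]
Integrating, we find $|\log G(s)-\log G(\sigma)|\le1/h(\sigma)\le1$. Hence $F(s)\asymp F(\sigma)\asymp\sqrt\sigma$ by Lemma \ref{lem:first}(ii), which is the first assertion.

Since $h\ge1$ and $|\sin\varphi\cos\varphi|\le1/2$, \eqref{eq:angle} shows that $\varphi'\asymp h/s\asymp h'$. Together with $\varphi(\sigma)\asymp1\asymp h(\sigma)$, this proves the other two assertions.
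\end{proof}

\subsection{Estimates for the eigenvalues}

\begin{lemma}\label{lem:zeros}
Let $\lambda=j_{n,m}^2$ or $\lambda=\rho_{n,m}^2$, and let $S=\lambda-n^2$. Then
\[
S\ge\sigma,\qquad \lambda\asymp K^2,\qquad S\asymp m^{2/3}K^{4/3}.
\]
\end{lemma}

\begin{proof}
The number $S$ is the $m$-th zero of $y$, or of $z$, in $(-n^2,\infty)$. By Lemma \ref{lem:first}(i) all these zeros lie in $[\sigma,\infty)$. There $\varphi$ increases strictly from $\varphi(\sigma)\in[\pi/2,\pi)$, and the zeros of $y$ and $z$ are those of $\sin\varphi$ and $\cos\varphi$. Hence $|\varphi(S)-m\pi|\le\pi/2$, and
\[
m\asymp\varphi(S)\asymp h(S)=S^{3/2}/\lambda .
\]
Since $0<S\le\lambda$, we get $K^2\lesssim\lambda$. Conversely, either $\lambda\le2n^2$, or $S\ge\lambda/2$ and then $\lambda\lesssim m^2$. So $\lambda\asymp K^2$ and $S\asymp(m\lambda)^{2/3}\asymp m^{2/3}K^{4/3}$.
\end{proof}

\section{Integral estimates}

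The energy bounds $y$ pointwise, and by \eqref{eq:energy} it is also the integral of $y^2$. The first fact gives upper bounds for all $L^p$ norms. The second turns them into lower bounds through H\"older's inequality.

\begin{lemma}\label{lem:integrals}
Let $S\ge\sigma$ be arbitrary and put $T=S/\sigma$. Then $\max_{[-n^2,S]}|y|\asymp1$, and
\[
I_p(S):=\int_{-n^2}^S|y|^p\,ds\asymp
\begin{cases}
\sigma T^{1-p/4},&1\le p<4,\\[2pt]
\sigma(1+\log T),&p=4,\\[2pt]
\sigma,&4<p<\infty.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $s\ge\sigma$, Proposition \ref{prop:main} gives $y^2\le E/s\lesssim(\sigma/s)^{1/2}$. With Lemma \ref{lem:first}(i) and (ii), this proves the assertion on the maximum, and it shows that
\[
I_p(S)\lesssim\sigma+\sigma\int_1^Tt^{-p/4}\,dt .
\]
All three upper bounds follow.

Now consider $v=T^{1/4}y$ on $[-n^2,S]$ with the measure $ds/S$, so that $\norm v_p^p=I_p(S)/(\sigma T^{1-p/4})$. The upper bounds give $\norm v_1\lesssim1$ and $\norm v_3\lesssim1$, while $I_2(S)=E(S)\asymp\sqrt{\sigma S}$ gives $\norm v_2\asymp1$. Take $q=3$ if $p\le2$ and $q=1$ if $p>2$. By H\"older's inequality, $\norm v_2\le\norm v_p^\eta\norm v_q^{1-\eta}$ for some $\eta=\eta(p)\in(0,1]$. Hence
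\[
I_p(S)\gtrsim\sigma T^{1-p/4}\qquad(1\le p<\infty).
\]
This is the lower bound for $p<4$. Its case $T=1$ shows that $I_p(S)\ge I_p(\sigma)\gtrsim\sigma$, which is the lower bound for $p>4$, and for $p=4$ when $T$ is bounded. Finally, the Cauchy--Schwarz inequality and an integration by parts give
\[
\big(I_4(S)\log T\big)^{1/2}\ge\int_\sigma^S\frac{y^2}{\sqrt s}\,ds
=\Big[\frac E{\sqrt s}\Big]_\sigma^S+\frac12\int_\sigma^S\frac E{s^{3/2}}\,ds\ge\sqrt\sigma\,(c\log T-2)
\]
with an absolute constant $c>0$. This settles $p=4$ when $\log T\ge4/c$.
\end{proof}

\section{The norms for \texorpdfstring{$1\le p\le\infty$}{1<=p<=infinity}}

Both theorems follow from one formula. For indices $(n,m)$ define
\[
X:=\frac Km,\qquad Y:=\min\{m,\bar n\},\qquad Z:=\frac K{\bar n}.
\]
Since $KY=m\bar n$, these numbers satisfy
\begin{equation}\label{eq:XYZ}
X,Y,Z\ge1,\qquad YZ=m,\qquad XYZ=K\asymp\sqrt\lambda .
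\end{equation}

\begin{proposition}\label{prop:norms}
Let $1\le p\le\infty$. Every normalized eigenfunction with indices $(n,m)$ satisfies
\[
\norm u_{L^p(\D)}\asymp X^{2\alpha_p}\,Y^{2\beta_p/3}\,Z^{2\beta_p}\,L_p,
\]
where $L_4=(1+\log m)^{1/4}$ and $L_p=1$ for $p\ne4$.
\end{proposition}

\begin{proof}
The angular factor in \eqref{eq:separated} has comparable norms in $L^p(0,2\pi)$ and $L^2(0,2\pi)$. Indeed, it is constant for $n=0$, and for $n\ge1$ both quantities are norms of $(a,b)\in\mathbb C^2$ that do not depend on $n$. The radial factor is a multiple of $y(s)$ with $s=\lambda r^2-n^2$, and $r\,dr=ds/(2\lambda)$. We apply Lemma \ref{lem:integrals} with $S=\lambda-n^2$, which is at least $\sigma$ by Lemma \ref{lem:zeros}. Since $\sigma=S/T$, it gives
\[
\norm u_{L^p(\D)}\asymp\frac{(I_p(S)/\lambda)^{1/p}}{(I_2(S)/\lambda)^{1/2}}
\asymp\Big(\frac\lambda S\Big)^{\frac12-\frac1p}\cdot
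\begin{cases}
T^{\beta_p},&p\ne4,\\[2pt]
(1+\log T)^{1/4},&p=4,
\end{cases}
\]
where the numerator means $\max_{[-n^2,S]}|y|$ if $p=\infty$. By Lemmas \ref{lem:zeros} and \ref{lem:first}(iii),
\[
\lambda/S\asymp X^{2/3},\qquad T\asymp m^{2/3}Z^{4/3}=Y^{2/3}Z^2 .
\]
As $1\le Z\le m$, we also have $1+\log T\asymp1+\log m$. Substituting these relations completes the proof.
\end{proof}

\subsection{The asymptotic exponents}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Along a sequence of type $\gamma$ we have $K\to\infty$, $\log\lambda=2\log K+O(1)$ and $\log L_p=o(\log K)$. Moreover $\log m/\log K\to\min\{1,\gamma\}$ and $\log\bar n/\log K\to1/\max\{1,\gamma\}$. Thus
\[
\frac{(\log X,\log Y,\log Z)}{\log K}\longrightarrow
\begin{cases}
(1-\gamma,\ \gamma,\ 0),&0\le\gamma\le1,\\[2pt]
(0,\ 1/\gamma,\ 1-1/\gamma),&1\le\gamma\le\infty.
\end{cases}
\]
Taking logarithms in Proposition \ref{prop:norms} gives the limit $\Phi_p(\gamma)$.
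\end{proof}

\subsection{The uniform bounds}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By \eqref{eq:minmax} and \eqref{eq:XYZ},
\[
\lambda^{a_p}\asymp(XYZ)^{2a_p}\le X^{2\alpha_p}\,Y^{2\beta_p/3}\,Z^{2\beta_p}\le(XYZ)^{2b_p}\asymp\lambda^{b_p}.
\]
With Proposition \ref{prop:norms}, this proves both bounds for $p\ne4$. For $p=4$ the norm is comparable to $X^{1/6}L_4$, and
\[
1\le X^{1/6}L_4\lesssim(Xm)^{1/6}\asymp\lambda^{1/12},
\]
as required. Finally, by Theorem \ref{thm:profile}, sequences of types $0$, $1$ and $\infty$ have growth exponents $\alpha_p$, $\beta_p/3$ and $\beta_p$, under either boundary condition. Both $a_p$ and $b_p$ are among these three numbers, so neither can be improved.
\end{proof}

\end{document}
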